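\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz}

\newcommand{\Max}{\mathsf{Max}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\Stop}{\mathit{stop}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PSpace}{\ensuremath{\mathbf{PSPACE}}}

\begin{document}
\title{The Complexity of Approximating Games with Randomised Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In an \emph{unfolding random-turn game}, a coin decides who controls a node when the token first arrives there, and this decision is final. Bahmani et al.\ proved that comparing the value of such a game with a given threshold is \PSpace-complete. The two cases of their reduction differ by an exponentially small amount.

We show that the problem remains \PSpace-complete when one of the players is promised to win with overwhelming probability, even if all coins are fair and the graph has out-degree two. There is a constant $c>0$ such that, for every $\beta\in(0,1)$, it is \PSpace-hard to tell value at least $1-2^{-N^{c(1-\beta)}}$ from value at most $2^{-N^{\beta}}$ on graphs with $N$ nodes. This holds for reachability, parity, and energy objectives. For reachability the trade-off is optimal up to the constant, as the problem is in $\mathbf P$ for $c=1$. With a related gadget we reduce simple stochastic games, in logarithmic space, to classic random-turn games with fair coins and out-degree three. This answers a question left open by Bahmani et al.
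\end{abstract}

\section{Introduction}

In a graph game, two players $\Max$ and $\Min$ push a token along the edges of a finite graph, and the resulting path determines the winner. Usually the input says who moves at which node. In a \emph{random-turn game}~\cite{LLPSU,PSSW}, a new coin toss settles this at every step.

Bahmani et al.~\cite{Bahmani} introduced two variants with only one toss per node. In a \emph{random arena game}, all tosses are public before the play starts. In an \emph{unfolding random-turn game}, the toss for a node takes place at the first visit to it. They proved that computing the value is $\#\mathbf P$-complete in the first model and that the threshold problem is \PSpace-complete in the second.

The first of these lower bounds depends on high precision: they also show that sampling gives good additive estimates for random arena games. Their work leaves room for a similar algorithm in the unfolding model. For a formula with $n$ pairs of quantifiers, their reduction yields a game whose value lies in a known interval of length $2^{-6n-2}$, whatever the formula says. The reason is that the formula matters only if each node on a long path falls to the intended player.

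We prove that no such algorithm exists unless $\mathbf{BPP}=\PSpace$. The main task is to hand a decision to a chosen player with high probability, using only fair coins. The following example shows the obstacle and the way around it.

\begin{example}\label{ex:idea}
Let $u$ have two successors $a$ and $b$, with values $p_a$ and $p_b$, from which the token cannot return. The value of $u$ is
\[
\tfrac12\max(p_a,p_b)+\tfrac12\min(p_a,p_b)=\tfrac12(p_a+p_b).
\]
Thus an acyclic game of out-degree two is just a random walk.

Now replace the edge from $u$ to $a$ by an idealised device. On the first entry, it lets $\Max$ win outright with a small probability $\varepsilon$, and otherwise returns the token to $u$. If it is entered again and again, it eventually releases the token to $a$. Suppose that $p_a$ and $p_b$ are within $\varepsilon/10$ of $\frac12$. If $\Min$ owns $u$, then $\Min$ avoids the device and moves to $b$. If $\Max$ owns $u$, then $\Max$ collects the free chance and afterwards picks the better successor. The value of $u$ becomes
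\[
\tfrac12\bigl(\varepsilon+(1-\varepsilon)\max(p_a,p_b)\bigr)+\tfrac12p_b ,
\]
in which the maximum is no longer cancelled by a minimum. \qed
\end{example}

\paragraph*{\bf Our Contributions.}
We start with classic random-turn games, where a simpler form of this idea suffices. We reduce simple stochastic games to random-turn games with fair coins and out-degree three (Theorem~\ref{thm:ssg}). The existence of an efficient reduction was left open in~\cite{Bahmani}.

Our main result (Theorem~\ref{thm:main}) concerns unfolding random-turn games with fair coins and $N$ nodes. Consider the problem of telling value at least $1-2^{-N^\alpha}$ from value at most $2^{-N^\beta}$. We show that it is \PSpace-complete for $\alpha=c(1-\beta)$, where $c>0$ is an absolute constant, already for out-degree two. For reachability objectives it is in $\mathbf P$ once $\alpha\geq 1-\beta$. In particular, approximating the value within a factor $2^{N^\beta}$ is \PSpace-hard for every $\beta<1$, whereas a factor $2^N$ is easy for reachability.

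\paragraph*{\bf Related Work.}
The closest work is~\cite{Bahmani}, and we borrow three things from it. The first is the idea of recording an assignment in the set of visited literal nodes, with edges from each clause to the negations of its literals. The second is the translation of reachability into parity and energy objectives. The third is the observation, in its introductory example, that a player gains by returning to a node and trying its other successor. Our \emph{doors} magnify this gain.

Fair random-turn reachability games are equivalent to Richman bidding games~\cite{LLPSU}. They are a special case of simple stochastic games~\cite{Condon}, and for out-degree two they are solvable in polynomial time~\cite{AHC,Asadi}. Asadi et al.~\cite{Asadi} obtain an equivalence with simple stochastic games after adding nodes with fixed owners to bidding games. Theorem~\ref{thm:ssg} needs no such nodes.

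Rewards that count only once make coverage games \PSpace-complete~\cite{CdAM}, and our intermediate \emph{scoring game} is of this kind. Randomness that is revealed on the first visit also appears in the Canadian traveller problem, whose exact solution is \PSpace-complete~\cite{Fried}. Condon et al.~\cite{CFLS} proved \PSpace-hardness of approximation for other stochastic problems by means of probabilistically checkable debates. Our reduction starts directly from quantified Boolean formulas.

Some of our tools are classical. Chains of fair coins that realise small probabilities are used in~\cite{Condon}. The analysis of doors involves a random ``sum or minimum'' recursion of the type studied in~\cite{HJ}. Our polynomial-time algorithm rests on a game version of the length--width inequality of Moore and Shannon~\cite{MS}.

\section{Preliminaries}

\noindent{\bf Game Graphs and Objectives.}
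A \emph{game graph} $G=(V,E)$ is a finite directed graph with a start node $v_0$, in which every node has a successor. We write $N=|V|$. Its \emph{out-degree} is the largest number of successors of a node. A \emph{sink} is a node whose only successor is itself. A \emph{play} is an infinite path from $v_0$.

Under a \emph{reachability} objective, $\Max$ wins the plays that visit a given sink $\top$. Under a \emph{parity} objective, nodes have priorities, and $\Max$ wins if the largest priority that occurs infinitely often is even. Under an \emph{energy} objective, nodes have integer weights, and $\Max$ wins if the weight of every prefix, added to a given initial credit, is non-negative. $\Min$ wins all other plays. The objective is reachability unless we say otherwise. The graphs we construct have a second sink $\bot$. We call $\top$ \emph{the sink of $\Max$} and $\bot$ \emph{the sink of $\Min$}.

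\smallskip\noindent{\bf Games with Randomised Control.}
All coins in this paper are fair and independent. In the \emph{random-turn game} on $G$, a coin is tossed before each move, and its winner chooses the successor. In the \emph{unfolding random-turn game} on $G$, a coin is tossed at the first visit to a node. Its winner \emph{owns} the node and moves there on this and all later visits. Strategies may depend on the whole history, including past tosses. The \emph{value} $\val(G)$ is the supremum of the winning probabilities that $\Max$ can guarantee.

To verify a guarantee, it suffices to consider deterministic strategies of the opponent. In an unfolding game we may also draw all owners in advance and hide each of them until its node is visited. With both strategies fixed, this gives the following \emph{freshness principle}. For every set $U$ of nodes, the play up to its first arrival in $U$, including whether it arrives at all, is determined by the owners outside $U$. It is therefore independent of the owners in $U$.

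\smallskip\noindent{\bf Stochastic Games.}
A \emph{simple stochastic game} (SSG) has a start node and sinks $\top,\bot$. Every other node $v$ has two successors and a type $\mathrm{op}_v\in\{\max,\min,\mathrm{avg}\}$, which says whether $\Max$, $\Min$, or a fair coin chooses between them. $\Max$ wants to reach $\top$. The \emph{SSG problem} asks whether the value exceeds $\frac12$.

We use the following standard facts~\cite{Condon}. In a finite turn-based stochastic reachability game, both players have optimal strategies that are deterministic and memoryless. The value of a node is the maximum, minimum, or expectation of the values of its successors, according to its type. In an SSG with $n$ nodes, each value is a fraction with denominator at most $4^n$.

\smallskip\noindent{\bf Fuses.}
A \emph{fuse} of length $l$ with \emph{exit} $w$ and \emph{end} $z$ consists of nodes $f_1,\dots,f_l$. The successors of $f_i$ are $w$ and $f_{i+1}$, where $f_{l+1}=z$. Edges from outside lead only to $f_1$. A player \emph{advances} by moving to $f_{i+1}$ and \emph{leaves} by moving to $w$. The fuse \emph{fires} if the token moves from $f_l$ to $z$.

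A \emph{weighted fuse} is a fuse whose end is $\top$ or $\bot$. Its \emph{weight} is $2^{-l}$ in the first case and $-2^{-l}$ in the second. We write $F(\omega,w)$ for a new fuse with weight $\omega$ and exit $w$, and also for its first node.

\smallskip\noindent{\bf Hoeffding's Inequality~\cite{Hoeffding}.}
If $X$ is a sum of $m$ independent random variables with values in $[0,b]$, then $\Pr[X\le \E X-s]\le\exp(-2s^2/(mb^2))$ for all $s\ge0$.

\section{Random-Turn Games}\label{sec:rtg}

In this section we show that fair coins can imitate fixed owners in classic random-turn games. We scale all payoffs down until they are dominated by the weight of a fuse. A positive fuse then attracts only $\Max$, and a negative fuse attracts only $\Min$.

\begin{theorem}\label{thm:ssg}
The SSG problem reduces in logarithmic space to deciding whether a random-turn reachability game with fair coins and out-degree three has value greater than $\frac12$.
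\end{theorem}

\begin{proof}
Let $\Gamma$ be an SSG with $n\ge2$ nodes and start node $v_0$, and let $\varepsilon=2^{-5n}$. We create new sinks $\top$ and $\bot$. The losing sink of $\Gamma$ becomes a node $o$ with successors $\top$ and $\bot$, and the winning sink of $\Gamma$ becomes $F(\varepsilon,o)$. Every other node $v$, with successors $a,b$ in $\Gamma$, receives the following successors instead:
\[
\begin{array}{ll}
F(\varepsilon,a),\ F(\varepsilon,b),\ F(-\varepsilon,v)&\quad\text{if }\mathrm{op}_v=\max,\\
F(-\varepsilon,a),\ F(-\varepsilon,b),\ F(\varepsilon,v)&\quad\text{if }\mathrm{op}_v=\min,\\
F(\varepsilon,a),\ F(-\varepsilon,b)&\quad\text{if }\mathrm{op}_v=\mathrm{avg}.
\end{array}
\]
The new start node $s$ has successors $v_0$ and $F(-\varepsilon/2,o)$. This graph can be written in logarithmic space.

Let $x(v)=2\val(v)-1$, where $\val(v)$ is the value of the random-turn game from $v$. Then $x(\top)=1$, $x(\bot)=-1$, and
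\begin{equation}\label{eq:richman}
x(v)=\tfrac12\Bigl(\max_{(v,w)\in E}x(w)+\min_{(v,w)\in E}x(w)\Bigr).
\end{equation}
At a node with two successors this is an average. Hence $x(o)=0$ and $x(F(\omega,w))=\omega+(1-|\omega|)\,x(w)$. Substitute these identities into~\eqref{eq:richman} at the non-sink nodes of $\Gamma$. The right-hand sides then form a $(1-\varepsilon)$-contraction in the maximum norm, so the resulting system has exactly one solution.

Put $\lambda_v=1-\varepsilon$ at average nodes and $\lambda_v=(1-\varepsilon)/(1+\varepsilon)$ at the others. Let $y$ be $1$ at the winning sink of $\Gamma$, $0$ at its losing sink, and elsewhere the unique solution of
\begin{equation}\label{eq:discount}
y(v)=\lambda_v\cdot\mathrm{op}_v\bigl(y(a),y(b)\bigr).
\end{equation}
We have $0\le y\le1$, and we claim that $\varepsilon y$ solves the system for $x$. For arguments in $[0,\varepsilon]$, a positive fuse evaluates to at least $\varepsilon$ and a negative fuse to less than $0$. At a node of type $\max$ or $\min$, the equation therefore reads
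\[
x(v)=\tfrac{1-\varepsilon}{2}\bigl(\mathrm{op}_v(x(a),x(b))+x(v)\bigr).
\]
At an average node it reads $x(v)=(1-\varepsilon)\,\mathrm{avg}(x(a),x(b))$. Both agree with~\eqref{eq:discount}, which proves the claim.

It follows that $x(s)=\frac\varepsilon2\bigl(y(v_0)-\frac12\bigr)$. A routine discounting estimate (Lemma~\ref{lem:discount} in the appendix) shows that $y(v_0)>\frac12$ if and only if $\val(\Gamma)>\frac12$. \qed
\end{proof}

The converse reduction is well known, so the two problems are equivalent. By~\cite{LLPSU}, the same is true of comparing the threshold budget of a Richman reachability game with $\frac12$. Out-degree two would put the SSG problem in $\mathbf P$. Our reduction preserves the answer but not the value, so it is consistent with the result of~\cite{Bahmani} that value-preserving logspace translations do not exist unless $\mathbf{NL}=\mathbf P$.

\section{Unfolding Random-Turn Games}\label{sec:unfolding}

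For fixed rationals $\alpha,\beta\in(0,1)$, let $\Gap(\alpha,\beta)$ be the following promise problem. Given an unfolding random-turn game with fair coins on a graph $G$ with $N\ge2$ nodes, distinguish
\[
\text{(yes)}\quad \val(G)\ge1-2^{-N^\alpha}
\qquad\text{from}\qquad
\text{(no)}\quad \val(G)\le2^{-N^\beta}.
\]

\begin{theorem}\label{thm:main}
There is a rational constant $c\in(0,1)$ such that the following hold for all rational $\alpha,\beta\in(0,1)$.
\begin{enumerate}
\item[(a)] If $\alpha\le c(1-\beta)$, then $\Gap(\alpha,\beta)$ is \PSpace-complete for reachability, parity, and energy objectives, even on graphs of out-degree two.
\item[(b)] If $\alpha\ge1-\beta$, then $\Gap(\alpha,\beta)$ is in $\mathbf P$ for reachability objectives, on graphs of any out-degree.
\end{enumerate}
\end{theorem}

Membership in \PSpace{} follows from~\cite{Bahmani}, where deciding $\val(G)\ge\theta$ for a given rational $\theta$ is shown to be in \PSpace{} for the three objectives. We prove (b) in Section~\ref{sec:easy} and the hardness in (a) in Sections~\ref{sec:doors} to~\ref{sec:amplify}.

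\begin{corollary}
For unfolding random-turn games with fair coins, out-degree two, and any of the three objectives, the following tasks are \PSpace-hard:
\begin{enumerate}
\item[(i)] deciding whether $\val(G)\ge\theta$, for any fixed $\theta\in(0,1)$;
\item[(ii)] approximating $\val(G)$ with additive error less than $\frac12-2^{-N^{c/2}}$;
\item[(iii)] approximating $\val(G)$ within a factor $2^{N^\beta}$, for any fixed $\beta\in(0,1)$.
\end{enumerate}
Moreover, there is no fully polynomial randomised additive approximation scheme for $\val(G)$ unless $\mathbf{BPP}=\PSpace$.
\end{corollary}

\begin{proof}
Instances of bounded size can be solved directly, so let $N$ be large. Each of (i) and (ii) solves $\Gap(c/2,1/2)$. A randomised scheme with additive error $\frac14$ does so with high probability. Task (iii) solves $\Gap(c(1-\beta'),\beta')$ for any rational $\beta'\in(\beta,1)$. \qed
\end{proof}

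\subsection{Membership in P for Large Gaps}\label{sec:easy}

We show that if $\Max$ has to win many tosses to reach the target, then $\Min$ can cut the target off by winning few.

\begin{lemma}\label{lem:layers}
For a reachability objective, one can in polynomial time either determine $\val(G)$, or find an integer $d\ge1$ with
\[
2^{-d}\le\val(G)\le1-2^{-(N-1)/d}.
\]
\end{lemma}

\begin{proof}
For $X\subseteq V$, obtain $\mathrm{cl}(X)$ by repeatedly adding a node all of whose successors are already present. Let $T_0=\mathrm{cl}(\{\top\})$. Let $B_i$ be the set of nodes outside $T_i$ that have a successor in $T_i$, and let $T_{i+1}=\mathrm{cl}(T_i\cup B_i)$. If $v_0\in T_0$, the value is $1$. If $v_0$ is in no $T_i$, then it has no path to $\top$ and the value is $0$. Otherwise let $d\ge1$ be minimal with $v_0\in T_d$.

Let $\Max$ move from $B_i$ into $T_i$ whenever possible. As long as $\Max$ owns the visited nodes of $B_0\cup\dots\cup B_{d-1}$, every move leads to a node that was added earlier, until $\top$ is reached. Such a path meets each $B_i$ at most once. So $\Max$ needs to win at most $d$ fresh tosses, and $\val(G)\ge2^{-d}$.

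The sets $B_0,\dots,B_{d-1}$ are disjoint and avoid $\top$, so $|B_i|\le(N-1)/d$ for some $i<d$. Every node outside $T_i$ has a successor outside $T_i$, and $T_i$ can be entered only from $B_i$. With probability $2^{-|B_i|}$, $\Min$ owns all of $B_i$ and wins by never moving into $T_i$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}(b)]
Apply Lemma~\ref{lem:layers}, and suppose that it returns $d$. In a no-instance, $d\ge N^\beta$. In a yes-instance, $(N-1)/d\ge N^\alpha$, and so $d<N^{1-\alpha}\le N^\beta$. It suffices to compare $d$ with $N^\beta$. \qed
\end{proof}

\subsection{Doors}\label{sec:doors}

We now build the main part of the device in Example~\ref{ex:idea}. It is a gadget that almost always returns the token on the first attempt, but that either player can force open if the attempts go on for ever.

Let $K\ge2^{10}$ be a power of two, and put
\[
k=20\log_2K,\qquad q=1024^{-k},\qquad L=K\cdot768^k .
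\]
Since $(3/4)^5<1/4$, we have
\begin{equation}\label{eq:qL}
qL=K(3/4)^k\le K^{-7}.
\end{equation}

\paragraph{Door construction.}
Fix a \emph{return node} $u$ and a \emph{goal} $a$. We define \emph{networks}, each with an entry and an exit. To connect gadgets in series means to use the entry of each as the exit of the previous one.
\begin{itemize}
\item A network of level $0$ is a fuse of length $10k$ with end $a$.
\item A network of level $j+1$ is a series of $768$ \emph{blocks}. A block is entered at a \emph{fork}, whose two successors are the entries of two new networks of level $j$. Both of these exit to the exit of the block.
\item A \emph{door} is a series of $K$ networks of level $k$, the last of which has exit $u$.
\end{itemize}
A door is acyclic. It has $K\cdot1536^k$ fuses and fewer forks, and hence $K^{O(1)}$ nodes. A given player owns all nodes of a given fuse with probability $q$.

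A \emph{pass} is a part of the play that starts at the entry of the door and ends on arrival at $u$ or $a$. The door \emph{opens} if the pass ends at $a$. A pass enters at most $L$ fuses. A player follows the \emph{door rule} by acting as follows at the nodes they own:
\begin{itemize}
\item at each fork, alternate between the two successors on successive visits;
\item in the fuses, leave during the first pass and advance during all later passes.
\end{itemize}

\begin{lemma}\label{lem:door}
Consider a door in a game graph, such that the token can enter it only at its entry. If a player $P$ follows the door rule, then, however all other moves are chosen,
\begin{enumerate}
\item[(a)] the probability that the door opens on the first pass is at most $K^{-7}$;
\item[(b)] the probability that there are infinitely many passes and the door never opens is at most $2^{1-K}$.
\end{enumerate}
\end{lemma}

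\begin{proof}
(a) The first pass can open the door only by entering a fuse that belongs entirely to the opponent of $P$. By freshness, this has probability at most $q$ times the expected number of fuses entered in that pass. Now use~\eqref{eq:qL}.

(b) We define numbers $\mu$ that depend only on the owners of the forks. A fuse has $\mu=1$. For a series, $\mu$ is the sum over its parts. For a block, $\mu$ is the sum over its two networks if $P$ owns the fork, and their minimum otherwise. The door $D$ satisfies $\mu(D)\ge L$.

Let $Z$ be the event in (b). On $Z$, a network that is entered infinitely often has at least $\mu$ distinct fuses that are entered. This follows by induction on the level. Indeed, every block of the network is entered infinitely often. So is at least one of the two networks in the block, and so are both if $P$ owns the fork. Hence on $Z$ the token enters at least $\mu(D)$ distinct fuses of $D$.

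Condition on the owners of all nodes outside the fuses of $D$, which fixes $\mu(D)$. List the fuses of $D$ whose first entry occurs after the first pass, in the order of first entry. Given the past, each new member of the list belongs entirely to $P$ with probability $q$, and in that case the door opens. On $Z$, the list has at least $\mu(D)-L$ members and none of them opens the door. Therefore
\begin{equation}\label{eq:Z}
\Pr[Z]\le\E\bigl[(1-q)^{\mu(D)-L}\bigr]\le2\,\E\bigl[(1-q)^{\mu(D)}\bigr],
\end{equation}
where we used $(1-q)^L\ge1-qL\ge\frac12$.

Call a network of level $j$ \emph{good} if $\mu\ge1024^j$. We claim that it is good with probability at least $0.98$. This is clear for $j=0$. In a network of level $j+1$, give a block the mark $0$ if one of its networks is not good. Otherwise give it the mark $2$ if $P$ owns the fork, and $1$ if not. The network is good if the marks add up to at least $1024$. The marks are independent, and by induction their sum has expectation at least $768\cdot\frac32\cdot0.98^2>1104$. By Hoeffding's inequality, the sum is below $1024$ with probability at most
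\[
\exp\bigl(-2\cdot80^2/(768\cdot4)\bigr)<e^{-4}<0.02 .
\]
This proves the claim.

For a network of level $k$ we obtain
\[
\E[(1-q)^\mu]\le0.02+(1-q)^{1/q}\le0.02+e^{-1}<\tfrac12 .
\]
Since $\mu(D)$ is a sum of $K$ independent such variables, \eqref{eq:Z} gives $\Pr[Z]\le2\cdot2^{-K}$. \qed
\end{proof}

\subsection{PSPACE-hardness with an Inverse Polynomial Gap}\label{sec:base}

We reduce from the truth problem for quantified Boolean formulas
\[
\Phi=Q_1x_1\cdots Q_nx_n\;(C_1\land\dots\land C_m),
\]
where the $C_j$ are clauses. This problem is \PSpace-complete~\cite{SM}. We may assume that $m\ge2$ and that each clause has at least two distinct literals.

Let $P=\Max$ if $\Phi$ is true and $P=\Min$ otherwise, and let $O$ be the other player. The constructions do not depend on $P$; only the analysis does. Put $\sgn(\Max)=1$ and $\sgn(\Min)=-1$.

\paragraph{Scoring game.}
We first turn $\Phi$ into a game $H$ without randomness. It has \emph{choice nodes}, each with a fixed player, \emph{point nodes}, each with one successor, and a final node $\Stop$. The \emph{score} of a path is the sum of the points of the distinct nodes on it, so points count only at the first visit.
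\begin{description}
\item[Start.] The start node has $-1$ point and leads to $c_1$.
\item[Variables.] The choice node $c_i$ belongs to $\Max$ if $Q_i=\exists$ and to $\Min$ otherwise. Its successors $x_i$ and $\neg x_i$ have $+2$ points each and lead to $g_i$.
\item[Gates.] The choice node $g_i$ belongs to $\Min$ and has successors $\Stop$ and $d_i$. The node $d_i$ has $-2$ points and leads to $g_i'$. The choice node $g_i'$ belongs to $\Max$ and has successors $\Stop$ and $c_{i+1}$. We call $g_i$ and $g_i'$ \emph{gates}.
\item[Clauses.] The choice node $c_{n+1}$ belongs to $\Min$ and has successors $C_1,\dots,C_m$. The choice node $C_j$ belongs to $\Max$. Its successors are the nodes for the negations of its literals.
\end{description}
We replace each choice node with more than two successors by a binary tree of choice nodes of the same player. Each choice node then has a \emph{first} and a \emph{second} successor. At gates the first successor is $\Stop$, and elsewhere the order is arbitrary.

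\begin{lemma}\label{lem:H}
\begin{enumerate}
\item[(a)] Player $P$ has a strategy $\rho$ in $H$ under which every play reaches $\Stop$ with score $\sgn(P)$. On every history, consistent with $\rho$ or not, $\rho$ stops at a gate of $P$ exactly if this gate has been visited before.
\item[(b)] A path from the start node that repeats no gate of $P$ is finite, and the only choice nodes it can repeat are gates.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Read the move from $c_i$ to a literal as making this literal true. Player $P$ picks literals so as to win the usual evaluation game of $\Phi$. If $P=\Min$, then $P$ goes on to choose a falsified clause. If $P=\Max$, then $P$ moves from the chosen clause to the negation of a true literal. At gates $\rho$ acts as stated, and in all remaining cases it is arbitrary.

During the first sweep through the variables, the score is $+1$ at each gate of $\Min$, and $-1$ at each gate of $\Max$ and at $c_{n+1}$. So if $O$ stops during this sweep, the score is $\sgn(P)$. Otherwise the token jumps from a clause to a literal node. If $P=\Max$, this node is new and the score becomes $+1$. If $P=\Min$, it has been visited and the score remains $-1$. No further points are collected, because $P$ stops at the next gate of $P$ unless $O$ stops earlier.

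(b) A path repeats no node before it jumps from a clause to a literal node, and by then it has visited every gate. After the jump it can only follow $g_i,d_i,g_i'$ or stop. One of $g_i,g_i'$ belongs to $P$. \qed
\end{proof}

\paragraph{Game graph construction.}
Let $|H|$ be the number of nodes of $H$. Let $K\ge\max(2^{10},2|H|)$ be a power of two, and put
\[
\varepsilon=K^{-7},\qquad\delta=K^{-8}.
\]
The graph $G_{\Phi,K}$ has sinks $\top$ and $\bot$ and one gadget for each node of $H$. Below, a node of $H$ also denotes the entry of its gadget. The game starts at the gadget of the start node.
\begin{description}
\item[Stop.] The node $\Stop$ gets the successors $\top$ and $\bot$.
\item[Point nodes.] A node with $p$ points and successor $w$ becomes $F(p\delta,w)$.
\item[Choice nodes.] Consider a choice node of a player with sign $\sigma$, with first successor $a$ and second successor $b$. It becomes a \emph{selector} of this player, which is a series of $K$ \emph{stages} (Fig.~\ref{fig:stage}). A stage consists of
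\begin{itemize}
\item a node $u$, called the \emph{hub};
\item a \emph{toll} $F(-\sigma\varepsilon,u)$, which is the entry of the stage;
\item a door $D$ with return node $u$ and goal $a$;
\item a \emph{bait} $F(2\sigma\varepsilon,D)$.
\end{itemize}
The owner of the hub can \emph{knock}, by moving to the bait, or \emph{skip}, by moving to the next stage. In the last stage, skipping leads to $b$.
\end{description}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,box/.style={draw,rounded corners,inner sep=4pt}]
\node[box] (t) at (0,0) {toll $-\sigma\varepsilon$};
\node[draw,circle] (u) at (2.8,0) {hub};
\node (n) at (6.8,0) {next stage, or $b$};
\node[box] (f) at (1.3,-1.7) {bait $2\sigma\varepsilon$};
\node[box] (d) at (4.3,-1.7) {door};
\node (a) at (6.8,-1.7) {$a$};
\draw[->] (-1.5,0) -- (t);
\draw[->] (t) -- (u);
\draw[->] (u) -- node[above]{skip} (n);
\draw[->] (u) -- node[left]{knock} (f);
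\draw[->] (f) -- (d);
\draw[->] (d) -- node[right]{return} (u);
\draw[->] (d) -- node[above]{open} (a);
\end{tikzpicture}
\caption{One stage of a selector. The edges from the toll and the bait to the sinks are not drawn.}
\label{fig:stage}
\end{figure}

The graph $G_{\Phi,K}$ has out-degree two and can be built in time $K^{O(1)}$. It has at most $K/2$ selectors and at most $K^2/2$ stages. The absolute weights of all its weighted fuses add up to at most
\[
3\varepsilon\cdot K^2/2+2\delta\cdot K/2\;\le\;W:=2K^{-5}.
\]

The intuition is as follows. If the player of a selector knocks and the other player skips, then a stage contributes $+\varepsilon$ or $-\varepsilon$ according to the owner of its hub. This is zero on average, so only the much smaller weights of the point nodes remain. The other player can interfere by knocking, but this costs $2\varepsilon$, which exceeds the weight of all point nodes together.

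\paragraph{The strategy of $P$.}
The sequence of gadgets entered during a play is a path in $H$, which we call the \emph{induced path}. At the nodes that $P$ owns, $P$ plays as follows.
\begin{enumerate}
\item At $\Stop$, move to the sink of $P$. In a weighted fuse, advance if its end is the sink of $P$, and leave otherwise. In each door, follow the door rule.
\item At a hub in a selector of $O$, skip.
\item At a hub in a selector of $P$, consult $\rho$ on the induced path so far. If $\rho$ picks the first successor, knock. If it picks the second, knock if this is the first visit to the hub, and skip otherwise.
\end{enumerate}
Fix any strategy of $O$, and consider the following events.
\begin{description}
\item[$A_1$:] Some door has infinitely many passes and never opens, or there is a selector of $P$ in which $P$ owns no hub.
\item[$A_2$:] Some door opens on its first pass.
\item[$A_3$:] Some weighted fuse fires.
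\end{description}
Lemma~\ref{lem:door} and the union bound give
\begin{equation}\label{eq:bad}
\Pr[A_1]\le2K^22^{-K}\le K^{-10},\qquad\Pr[A_2]\le\tfrac12K^{-5}.
\end{equation}

\begin{lemma}\label{lem:terminate}
Outside $A_1$, the play reaches a sink.
\end{lemma}

\begin{proof}
Suppose that a play outside $A_1$ reaches no sink. Then it avoids $\Stop$, so no door in the selector of a gate ever opens.

A token that stays in one gadget for ever makes infinitely many passes through some door. Outside $A_1$ this door has opened at some time, which ended an earlier visit to the gadget. So the token cannot stay for ever in the selector of a gate, in a gadget that it visits for the first time, or in the fuse of a point node.

Suppose that the selector of a gate of $P$ is entered a second time. Then $\rho$ picks $\Stop$. Since $P$ owns a hub in this selector and always knocks there, the token cannot leave for the second successor. No door of the selector opens, so the token stays for ever, which we have excluded.

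Hence the induced path repeats no gate of $P$. By Lemma~\ref{lem:H}(b) it is finite, and its last node is a gate, a node visited for the first time, or a point node. The token stays in the corresponding gadget for ever, a contradiction. \qed
\end{proof}

\begin{lemma}\label{lem:advantage}
The play reaches the sink of $P$ with probability at least $\frac12+\frac\delta4$.
\end{lemma}

\begin{proof}
In this proof we multiply all weights by $\sgn(P)$, so that positive fuses end in the sink of $P$. Let $\Delta$ be the probability of reaching the sink of $P$ minus that of reaching the sink of $O$. It suffices to prove
\begin{equation}\label{eq:Delta}
\Delta\ge\delta-35K^{-10}.
\end{equation}
Indeed, by Lemma~\ref{lem:terminate} and~\eqref{eq:bad}, the probability in question is then at least $\frac12(1-K^{-10}+\Delta)\ge\frac12(1+\delta-36K^{-10})\ge\frac12+\frac\delta4$.

\smallskip\noindent\emph{From probabilities to weights.}
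Let $\pi^+$ and $\pi^-$ be the probabilities that a positive or a negative fuse fires, respectively. The only other way into a sink is through $\Stop$. Given that $\Stop$ is reached, $P$ owns it with probability $\frac12$. Hence $\Delta\ge\pi^+-\pi^-$.

A positive fuse that is entered fires if $P$ owns all its nodes. A negative fuse fires only if it is entered and $O$ owns all its nodes. At most one weighted fuse fires in a play. Writing $\omega_F$ for the weight of $F$, freshness gives
\[
\pi^+\ge\sum_{\omega_F>0}\omega_F\Pr[F\text{ is entered}],\qquad
\pi^-\le\sum_{\omega_F<0}|\omega_F|\Pr[F\text{ is entered}]\le W .
\]
Let $S$ be the total weight of the distinct weighted fuses entered in the play. We have shown that $\Delta\ge\E S$.

If $\pi^+\ge2W$, then $\Delta\ge W\ge\delta$ and we are done. So assume that $\pi^+<2W$. Then $\Pr[A_3]\le3W$, and with~\eqref{eq:bad} the event $A=A_1\cup A_2\cup A_3$ satisfies
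\[
\Pr[A]\le7K^{-5}.
\]

\smallskip\noindent\emph{Removing the noise.}
For a stage $s$, let $\xi_s=1$ if $P$ owns its hub, and $\xi_s=-1$ otherwise. Define
\[
Y=S-\varepsilon\sum_{s\text{ entered}}\xi_s ,
\]
where each stage is counted once. The hub of $s$ cannot be reached before the toll of $s$. So the event that $s$ is entered is independent of $\xi_s$, and $\E Y=\E S$. Also, $Y\ge-2W$ in every play.

\smallskip\noindent\emph{Outside $A$ we have $Y\ge\delta$.}
Consider a play outside $A$. It reaches $\Stop$ by Lemma~\ref{lem:terminate}, and it reaches the hub of every stage that it enters. The table lists all possible contributions of such a stage to $Y$. Recall that $P$ knocks on the first visit to a hub in a selector of $P$, and never knocks in a selector of $O$.
\[
\begin{array}{c|c|c|c|c}
\ \text{selector of}\ &\ \text{hub owner}\ &\ \text{bait entered}\ &\ \text{toll and bait}\ &\ \text{contribution to }Y\ \\\hline
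P&P&\text{yes}&+\varepsilon&0\\
P&O&\text{no}&-\varepsilon&0\\
P&O&\text{yes}&+\varepsilon&2\varepsilon\\
O&P&\text{no}&+\varepsilon&0\\
O&O&\text{yes}&-\varepsilon&0\\
O&O&\text{no}&+\varepsilon&2\varepsilon
\end{array}
\]
The rest of $Y$ comes from the point nodes. It equals $\delta\cdot\sgn(P)$ times the score of the induced path, and so it is at least $-2\delta|H|\ge-\varepsilon$.

If $O$ ever knocks in a selector of $P$, then the third row occurs, and $Y\ge2\varepsilon-\varepsilon\ge\delta$.

Otherwise, we claim that each selector of $P$ is left for the successor picked by $\rho$. If $\rho$ picks the first successor, the token cannot leave for the second, since $P$ owns a hub and does not skip there. If $\rho$ picks the second, then every knock during this visit to the selector is made by $P$ on the first visit to a hub. It leads to a first pass, which does not open the door because the play is outside $A_2$. This proves the claim. The induced path is thus consistent with $\rho$ and has score $\sgn(P)$ by Lemma~\ref{lem:H}(a). Again $Y\ge\delta$.

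\smallskip
Altogether,
\[
\Delta\ge\E Y\ge\delta-(\delta+2W)\Pr[A]\ge\delta-5K^{-5}\cdot7K^{-5},
\]
which is~\eqref{eq:Delta}. \qed
\end{proof}

\subsection{Amplifying the Gap}\label{sec:amplify}

Lemma~\ref{lem:terminate} allows us to play many copies of $G_{\Phi,K}$ one after another. We first take a majority vote, and then require $\Max$ to win many such votes in a row.

Let $t=8K^{17}$. The \emph{grid} consists of copies $(i,j)$ of $G_{\Phi,K}$ for $0\le i,j<t$, and it starts in copy $(0,0)$. In copy $(i,j)$, the sink $\top$ is replaced by the start of copy $(i+1,j)$, or by the sink $\top$ of the grid if $i+1=t$. Likewise, $\bot$ is replaced by the start of copy $(i,j+1)$, or by the sink $\bot$ of the grid if $j+1=t$. The grid has at most $K^C$ nodes, for an absolute integer constant $C\ge1$.

\begin{lemma}\label{lem:grid}
In the grid, $P$ can ensure that the sink of $P$ is reached with probability at least $1-2^{-K/2}$.
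\end{lemma}

\begin{proof}
Player $P$ uses the strategy of Section~\ref{sec:base} in each copy. A play enters at most $2t-1$ copies, and each is untouched when it is entered. So Lemmas~\ref{lem:terminate} and~\ref{lem:advantage} apply conditionally on the past. By~\eqref{eq:bad}, the token stays in some copy for ever with probability at most $2t\cdot2K^22^{-K}=32K^{19}2^{-K}$.

For $1\le i\le2t-1$, let $X_i=1$ if the $i$-th copy entered is left through the sink of $P$, or if fewer than $i$ copies are entered. Let $X_i=0$ otherwise. Given $X_1,\dots,X_{i-1}$, we have $X_i=1$ with probability at least $\frac12+\frac\delta4$. So $\sum_iX_i$ stochastically dominates a binomial variable with $2t-1$ trials and this success probability. The play reaches the sink of $O$ in the grid only if $\sum_iX_i\le t-1$. By Hoeffding's inequality, this has probability at most $\exp(-2(\delta/4)^2(2t-1))\le e^{-K}$.

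Finally, $32K^{19}2^{-K}+e^{-K}\le2^{-K/2}$ for $K\ge2^{10}$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}(a)]
Put $c=1/(4C)$ and $r=\lceil1/(1-\beta)\rceil$, so that $1\le r(1-\beta)\le2$. Let $K$ be the least power of two with $K\ge\max(2^{10},2|H|)$ for which
\[
M:=K^{C(r-1)}\le2^{K/2-\sqrt K}.
\]
This inequality holds for all $K$ above a constant that depends on $\beta$, so $K=O(|H|)$.

Let $G$ consist of $M$ grids with a common sink $\bot$, where the sink $\top$ of each grid except the last is replaced by the start of the next. Then $G$ has out-degree two, has $N\le K^{Cr}$ nodes, and can be built in polynomial time. Moreover,
\[
N^\alpha\le K^{Cr\cdot c(1-\beta)}\le\sqrt K,\qquad N^\beta\le K^{Cr\beta}\le K^{C(r-1)}=M .
\]

Let $P$ play as in Lemma~\ref{lem:grid} in each grid. If $\Phi$ is true, the union bound gives
\[
\val(G)\ge1-M2^{-K/2}\ge1-2^{-\sqrt K}\ge1-2^{-N^\alpha}.
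\]
If $\Phi$ is false, each grid that is entered is left through $\top$ with conditional probability at most $2^{-K/2}\le\frac12$. Hence
\[
\val(G)\le2^{-M}\le2^{-N^\beta}.
\]
This proves hardness for reachability. The same graph carries a parity objective and an energy objective with the same value (Lemma~\ref{lem:objectives} in the appendix), which gives the other two cases. \qed
\end{proof}

\section{Discussion}

Unfolding random-turn games remain \PSpace-complete when their outcome is almost certain. This separates the two mechanisms of~\cite{Bahmani} at the level of approximation, unless $\mathbf{BPP}=\PSpace$. If the tosses are public from the start, reachability values can be estimated by sampling. If they are revealed during the play, no useful additive estimate can be computed efficiently. The role of the out-degree also depends on the mechanism. Two successors give full hardness for unfolding games, while classic random-turn games are easy with two successors and as hard as simple stochastic games with three.

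Several questions remain. Our constant $c$ is small, and we do not know the complexity of $\Gap(\alpha,\beta)$ for $c(1-\beta)<\alpha<1-\beta$. Theorem~\ref{thm:main}(b) is proved only for reachability, so parity or energy objectives may be hard for a wider range of exponents. It would also be interesting to adapt doors to the variant proposed in~\cite{Bahmani}, in which the owner of a node becomes permanent only after several visits.

\appendix

\section{Missing Proof for Section~\ref{sec:rtg}}

The following is a version of Condon's passage to stopping games~\cite{Condon}. We use the notation from the proof of Theorem~\ref{thm:ssg}.

\begin{lemma}\label{lem:discount}
We have $y(v_0)>\frac12$ if and only if $\val(\Gamma)>\frac12$.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be the variant of $\Gamma$ in which each move from a non-sink node $v$ is replaced by a loss for $\Max$ with probability $1-\lambda_v\le2\varepsilon$. Its values satisfy~\eqref{eq:discount}, so they equal $y$. In particular $y(v_0)\le\val(\Gamma)$, which gives one direction.

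For the other direction, fix memoryless strategies that are optimal for $\Max$ in $\Gamma$ and for $\Min$ in $\Gamma'$. They turn $\Gamma$ into a Markov chain. Let $T$ be the time at which it hits the winning sink. From every node that can reach this sink, the chain does so within $n$ steps with probability at least $2^{-n}$. Hence $\Pr[jn<T<\infty]\le(1-2^{-n})^j$ for all $j\ge0$, and $\E[T\cdot\mathbf 1_{T<\infty}]\le n2^n$. It follows that
\[
y(v_0)\ge\E\bigl[(1-2\varepsilon)^T\mathbf 1_{T<\infty}\bigr]\ge\val(\Gamma)-2\varepsilon n2^n>\val(\Gamma)-\tfrac12\cdot4^{-n}.
\]
If $\val(\Gamma)>\frac12$, then the bound on its denominator gives $\val(\Gamma)\ge\frac12+\frac12\cdot4^{-n}$, and so $y(v_0)>\frac12$. \qed
\end{proof}

\section{Missing Proof for Section~\ref{sec:unfolding}}

The next translation is that of~\cite{Bahmani}, up to the choice of constants.

\begin{lemma}\label{lem:objectives}
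For every unfolding random-turn reachability game, one can compute in polynomial time a parity objective and an energy objective on the same graph that give the same value.
\end{lemma}

\begin{proof}
For parity, give $\top$ priority $2$ and all other nodes priority $1$. The set of winning plays is unchanged.

For energy, give $\top$ weight $0$ and all other nodes weight $-1$, and let the initial credit be $N^2$. Now $\Max$ wins exactly if $\top$ is reached within $N^2$ moves, so the value does not increase.

To see that it does not decrease, view the reachability game as a finite stochastic game whose states record the position of the token and the owners revealed so far. Let $\Max$ use a memoryless optimal strategy in this game. Given a strategy $\tau$ of $\Min$, let $\tau'$ follow $\tau$ until a state repeats, and then repeat the resulting cycle for ever. This is possible because no coin is tossed on such a cycle. Against $\tau'$, the token reaches $\top$ with probability at least $\val(G)$. Hence against $\tau$, with at least this probability, it reaches $\top$ before any state repeats. Such a play makes at most $N$ moves for each of at most $N$ sets of revealed nodes. \qed
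\end{proof}

\end{document}
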